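\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Abn}{\operatorname{Abn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[A short proof of the Sard Property]{A short proof of the Sard
Property on some Carnot and semisimple groups}
\author{Claude}
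\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Donne, Montgomery, Ottazzi, Pansu and Vittone proved that the critical
values of the endpoint map lie in a proper algebraic or analytic subvariety
for six classes of Lie groups with left-invariant distributions, among them
all Carnot groups of step $2$. We give a short proof of their theorem. In step
$2$ we apply Sard's theorem to one quadratic map, a sum of brackets. In the
other cases we differentiate the adjoint representation along an abnormal
curve and finish by linear algebra. The same arguments recover the known
codimension bound in step $2$, and show that the semisimple groups in the
theorem need not be split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected Lie group $G$, with identity $e$ and Lie algebra $\g$, and a
linear subspace $V$ of $\g$. In the terminology of \cite{Gromov}, $(G,V)$ is a
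\emph{polarized group}. Each control $u\in L^2([0,1],V)$ determines a
\emph{horizontal curve} $\gamma_u$ by
\[
\gamma_u(0)=e,\qquad \dot\gamma_u(t)=(\dd L_{\gamma_u(t)})_e\,u(t),
\]
and the \emph{endpoint map} is $\End(u):=\gamma_u(1)$. The curve $\gamma_u$ is
\emph{abnormal} when $u$ is a critical point of $\End$. We write $\Abn(e)$ for
the set of critical values. The Sard problem \cite[Sec.~10.2]{Montgomery} asks
whether this set is negligible. For general smooth distributions the answer
has recently turned out to be negative \cite{LRT,WZ}, while for Carnot groups
it is known only in special cases.

\begin{definition}
The pair $(G,V)$ has the \emph{Analytic Sard Property} if $\Abn(e)$ lies in a
proper real analytic subvariety of $G$. A Carnot group has the
\emph{Algebraic Sard Property} if this subvariety can be taken to be algebraic
in exponential coordinates.
\end{definition}

Our purpose is to give a short proof of the main theorem of Le Donne,
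Montgomery, Ottazzi, Pansu and Vittone.

\begin{theorem}[{\cite[Theorem~1.2]{LMOPV}}]\label{thm:main}
The Algebraic Sard Property holds for:
\begin{enumerate}
\item every Carnot group of step $2$;
\item the free Carnot group of rank $3$ and step $3$;
\item the free Carnot group of rank $2$ and step $4$;
\item the factor $N$ in the Iwasawa decomposition $KAN$ of a semisimple Lie
group, where $V$ is the sum of the simple root spaces.
\end{enumerate}
The Analytic Sard Property holds for a split semisimple Lie group when:
\begin{enumerate}
\item[(5)] $V$ is the $(-1)$-eigenspace of a Cartan involution;
\item[(6)] $V$ is the sum of the root spaces of the nonzero roots.
\end{enumerate}
\end{theorem}

Case (1) follows from one observation: the vertical coordinate of an abnormal
endpoint is a critical value of the map
\[
(a_1,b_1,\dots,a_m,b_m)\longmapsto [a_1,b_1]+\dots+[a_m,b_m],
\qquad a_i,b_i\in V,
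\]
where $m$ is the dimension of the second layer. The proof in \cite{LMOPV} also
ends with the finite-dimensional Sard theorem. To get there, it passes to
smaller and smaller subgroups until the curve stops being abnormal, lifts the
curve to a free group and then to an auxiliary product group, and studies an
endpoint map with moving initial point. None of these steps is needed here. We
keep only the description of abnormal curves by kernels of skew forms
\cite[Sec.~3.1]{LMOPV}. Quadratic maps, on the space of all horizontal paths,
were used to study step-$2$ groups in \cite{AGL}.

Cases (2)--(4) rest on a rank criterion, Proposition~\ref{prop:criterion},
whose statement is not new. It was obtained in \cite[Sec.~4]{LMOPV} by
constructing contact vector fields on a homogeneous space. The vanishing
property behind it is \cite[Theorem~1.2]{LLMV}, where it comes from a long
computation with polynomials in coordinates; that paper also settled case (3).
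It was noticed in \cite[Sec.~2.5]{LMOPV} that the polynomials attached to $\g$
are matrix coefficients of $\Ad$. Using this point of view on a graded
extension of $\g$, we prove the criterion in a few lines. To verify it in case
(2), we replace the computation with eleven vectors in a Hall basis by the
fact that a Jordan block has a cyclic vector. In cases (3) and (4) we use
essentially the same test elements as \cite{LMOPV}.

Cases (5) and (6) are treated together: an abnormal curve stays in the
centralizer of a nonzero vector orthogonal to $V$. For compact groups this
idea is due to Montgomery \cite{Montgomery94}.

With little extra work, the arguments give two stronger statements. The first
is a theorem of Boarotto, Nalon and Vittone, which extends the bounds of
\cite[Theorem~1.4]{LMOPV} and \cite{OV}. Its original proof uses local
parametrizations of bivectors of fixed rank and an estimate for the rank of a
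Jacobian matrix.

\begin{theorem}[{\cite[Theorem~1.1]{BNV}}]\label{thm:codim}
Let $G$ be a Carnot group of step $2$, with layers $V_1,V_2$. Let $2k\ge2$ be
the least rank of the skew forms $\lambda([\cdot,\cdot])$ on $V_1$, for
$\lambda\in V_2^*\setminus\{0\}$. Then $\Abn(e)$ lies in an algebraic set of
codimension at least $2k+1\ge 3$.
\end{theorem}

The second removes the splitting assumption from (5) and (6), and includes the
compact groups of \cite{Montgomery94}. It answers a question from
\cite[Sec.~7]{LMOPV} and, to our knowledge, is new.

\begin{theorem}\label{thm:semisimple}
Let $G$ be a connected semisimple Lie group and $\h\subseteq\g$ a subalgebra
invariant under a Cartan involution. Let $V$ be the orthogonal complement of
$\h$ for the Killing form. Then $\Abn(e)$ lies in a proper subvariety of $G$
defined by polynomial equations in the entries of $\Ad_g$.
\end{theorem}

Other approaches to (2) and (3) use dynamical systems \cite{BV} or, in rank
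$2$, tame geometry \cite{LLNPR}. They cover more groups and bound the dimension
of $\Abn(e)$, but they do not produce an algebraic subvariety. The separate
result of \cite{LMOPV} on length minimizers in step $3$ is not discussed here.

Section~\ref{sec:prelim} recalls the abnormal equation.
Section~\ref{sec:two} proves (1), Section~\ref{sec:criterion} proves the
criterion, and Section~\ref{sec:appl} proves (2)--(6).
Theorems~\ref{thm:codim} and~\ref{thm:semisimple}, which are not needed for
Theorem~\ref{thm:main}, are proved in Section~\ref{sec:refine}.
Section~\ref{sec:open} indicates where the method stops. No result of
\cite{LMOPV} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Abnormal curves}
Along a horizontal curve $\gamma=\gamma_u$ we have, for almost every $t$,
\begin{equation}\label{eq:Ad}
\frac{\dd}{\dd t}\Ad_{\gamma(t)}=\Ad_{\gamma(t)}\circ\ad_{u(t)} .
\end{equation}
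The same formula holds in any finite-dimensional representation of $G$. The
next lemma is standard, see \cite[Chapter~5]{Montgomery} or
\cite[Chapter~7]{LeDonne}.

\begin{lemma}\label{lem:abn}
If $\gamma$ is abnormal, there is a nonzero $\lambda\in\g^*$ such that
\[
\lambda(\Ad_{\gamma(t)}V)=0\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_u$. The curve $\gamma_{u+\epsilon v}\,\gamma^{-1}$ starts at
$e$ and has left logarithmic derivative $\epsilon\Ad_{\gamma}v$. Hence
\[
\dd\End_u(v)=(\dd R_{\gamma(1)})_e\int_0^1\Ad_{\gamma(t)}v(t)\,\dd t .
\]
As $u$ is critical, some $\lambda\ne0$ annihilates all these integrals. Given
$Y\in V$, set $f(t):=\lambda(\Ad_{\gamma(t)}Y)$ and take $v=fY$. Then
$\int_0^1 f^2=0$, and $f$ is continuous, so $f\equiv0$.
\end{proof}

\subsection{Carnot groups}
A \emph{Carnot group} of step $s$ is a simply connected Lie group whose Lie
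algebra is graded, $\g=V_1\oplus\dots\oplus V_s$ with $V_s\neq0$, and generated
by $V_1$. Its polarization is $V=V_1$ and its \emph{rank} is $\dim V_1$. The
map $\exp\colon\g\to G$ is a diffeomorphism, and defines the exponential
coordinates. For a subspace $W\subseteq\g$, we denote by $[W,W]$ the linear
span of the brackets of elements of $W$.

\subsection{Sard's theorem for polynomial maps}\label{sec:sard}
The critical values of a polynomial map $\R^n\to\R^m$ form a semi-algebraic set
of dimension less than $m$ \cite[Theorem~9.6.2]{BCR}. A semi-algebraic set has
the same dimension as its Zariski closure \cite[Proposition~2.8.2]{BCR}. Thus
the critical values lie in a proper algebraic subset of $\R^m$.

\section{Step-$2$ Carnot groups}\label{sec:two}

Let $\g=V_1\oplus V_2$ and $m:=\dim V_2$. Define
\[
\Phi\colon V_1^{2m}\to V_2,\qquad
\Phi(a_1,b_1,\dots,a_m,b_m):=\sum_{i=1}^m[a_i,b_i].
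\]
For $\lambda\in V_2^*$, let $W_\lambda:=\{a\in V_1:\lambda([a,V_1])=0\}$.

\begin{proposition}\label{prop:two}
Let $\exp(x+z)\in\Abn(e)$, with $x\in V_1$ and $z\in V_2$. Then there are
$\lambda\in V_2^*\setminus\{0\}$ and $p\in V_1^{2m}$ such that
\[
z=\Phi(p),\qquad \lambda\circ\dd\Phi_p=0,\qquad x\in W_\lambda .
\]
\end{proposition}

\begin{proof}
Let $\gamma_u(t)=\exp(x(t)+z(t))$ be an abnormal curve ending at the given
point. In step $2$ we have
\[
\dot x=u,\qquad \dot z=\tfrac12[x,u],\qquad
\Ad_{\gamma_u(t)}Y=Y+[x(t),Y]\quad(Y\in V_1).
\]
Take $\lambda$ from Lemma~\ref{lem:abn}. At $t=0$ the lemma gives
$\lambda(V_1)=0$, so $\lambda$ is a nonzero element of $V_2^*$. For general $t$
it gives $x(t)\in W_\lambda$. Hence $u(t)\in W_\lambda$ almost everywhere, and
$z(1)\in[W_\lambda,W_\lambda]$.

This last space has a basis consisting of at most $m$ brackets of elements of
$W_\lambda$. So $z(1)=\Phi(p)$ for some $p=(a_i,b_i)_i$ with all
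$a_i,b_i\in W_\lambda$. The image of $\dd\Phi_p$ consists of the sums
$\sum_i([a_i',b_i]+[a_i,b_i'])$ with $a_i',b_i'\in V_1$, and $\lambda$
annihilates each term.
\end{proof}

\begin{proof}[Proof of \textup{(1)}]
By Section~\ref{sec:sard}, the critical values of $\Phi$ lie in a proper
algebraic subset $Z$ of $V_2$. By Proposition~\ref{prop:two},
$\Abn(e)\subseteq\exp(V_1+Z)$.
\end{proof}

\section{A sufficient condition for the Sard Property}\label{sec:criterion}

Let $G$ be a Carnot group. Suppose that $\g$ is the positive part of a
finite-dimensional graded Lie algebra $\tilde\g$, and write
\[
\tilde\g=\bigoplus_{j\in\mathbb Z}V_j,\qquad
\g=\bigoplus_{j\ge1}V_j,\qquad
\q:=\bigoplus_{j\le1}V_j .
\]
Since $G$ is simply connected, it acts on $\tilde\g$ by
$\Ad_{\exp\xi}=e^{\ad_\xi}$. For $\xi\in\g$ the operator $\ad_\xi$ raises
degrees, so $\Ad_{\exp\xi}$ is a polynomial in $\xi$.

\begin{proposition}\label{prop:criterion}
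Each of the following conditions implies that $G$ has the Algebraic Sard
Property:
\begin{enumerate}
\item[(a)] $\q+\Ad_g\q=\tilde\g$ for some $g\in G$;
\item[(b)] $\q+[\xi,\q]=\tilde\g$ for some $\xi\in\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma=\gamma_u$ be abnormal. Take $\lambda$ from Lemma~\ref{lem:abn} and
extend it by zero on the layers $V_j$ with $j\le0$. We claim that
$\lambda(\Ad_{\gamma(t)}V_j)=0$ for all $t$ and all $j\le1$. For $j=1$ this is
the lemma. If it holds for some $j\le 1$ and $Y\in V_{j-1}$, then
$\lambda(\Ad_{\gamma(t)}Y)$ vanishes at $t=0$. By \eqref{eq:Ad} its derivative
is $\lambda(\Ad_{\gamma(t)}[u(t),Y])$, which is zero because $[u(t),Y]\in V_j$.
The claim follows by induction.

Taking $t=0$ and $t=1$, we obtain
\[
\Abn(e)\subseteq\{g\in G:\q+\Ad_g\q\ne\tilde\g\}.
\]
The set on the right is defined by the vanishing of minors, so it is algebraic.
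Condition (a) says that it is proper.

Finally, (b) implies (a). For $t\neq0$, the space $\q+\Ad_{\exp(t\xi)}\q$ is
the image of the linear map
\[
\q\times\q\to\tilde\g,\qquad
(Y,Y')\mapsto Y+t^{-1}(e^{t\ad_\xi}-\Id)Y' .
\]
As $t\to0$ this map tends to $(Y,Y')\mapsto Y+[\xi,Y']$, which is onto by (b).
So it is onto for small $t$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Free Carnot groups}
If $\g$ is free nilpotent, each $A\in\gl(V)$ extends to a layer-preserving
derivation $\xi\mapsto A\cdot\xi$ of $\g$. We take $\tilde\g=\gl(V)\ltimes\g$,
with $V_0=\gl(V)$. By Proposition~\ref{prop:criterion}(b), it suffices to find
$\xi\in\g$ such that
\begin{equation}\label{eq:T}
T_\xi:=V+[V,\xi]+\gl(V)\cdot\xi\quad\text{equals }\g .
\end{equation}

\subsubsection{Proof of \textup{(2)}}
We use the matrix model of \cite[Sec.~6.2]{LMOPV}. Let $V$ be the space of
columns of length $3$. Identify $V_2=\Lambda^2V$ with the space of rows by
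$v\wedge v'\mapsto\det(v,v',\cdot)$, and $V\otimes V_2$ with the $3\times3$
matrices by $v\otimes w\mapsto vw$. The layer $V_3$ is the quotient of
$V\otimes V_2$ by the Jacobi relations. These are spanned by the relation for
the standard basis, which is the identity matrix $I$. Thus $V_3$ consists of
the matrices modulo $\R I$, and $[v,w]=vw$. The identifications are
$SL(3,\R)$-equivariant, so for $(w,M)\in V_2\oplus V_3$ we have
\[
A\cdot(w,M)=(-wA,\,AM-MA)\ \text{ if }\tr A=0,
\qquad I\cdot(w,M)=(2w,3M).
\]
Take $\xi=(w,J)$, where
\[
w=(1,0,0),\qquad
J=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix}.
\]
The rows $w,wJ,wJ^2$ form a basis of $V_2$. The matrix
$H=\operatorname{diag}(1,0,-1)$ satisfies $wH=w$ and $HJ-JH=J$, so
\[
(I-3H)\cdot\xi=(5w,0),\qquad J\cdot\xi=(-wJ,0),\qquad
J^2\cdot\xi=(-wJ^2,0).
\]
Hence $V_2\subseteq T_\xi$. It follows that $T_\xi$ contains the classes of all
the matrices $AJ-JA$, as well as those of the matrices $vw=[v,\xi]$.

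Suppose that a matrix $B$ satisfies $\tr(BM)=0$ for every $M$ of these two
kinds. Then $BJ=JB$ and $wB=0$. Therefore $wJ^iB=wBJ^i=0$ for all $i$, and
$B=0$. So $V_3\subseteq T_\xi$, which proves \eqref{eq:T}.\qed

\subsubsection{Proof of \textup{(3)}}
Let $X,Y$ be a basis of $V$. The ideal $[\g,\g]$ is abelian, because $V_2$ is a
line and the step is $4$. So $\ad_X$ and $\ad_Y$ commute on it, and it is
spanned by the monomials
\[
x^iy^j:=\ad_X^i\ad_Y^j[X,Y],\qquad i+j\le2 .
\]
Monomials of higher degree are zero. By the Leibniz rule, the four elementary
matrices of $\gl(V)$ act on polynomials in $x,y$ as
\[
x\partial_x+1,\qquad y\partial_y+1,\qquad x\partial_y,\qquad y\partial_x .
\]
Take $\xi=Y+y+x^2$. Modulo $V$, these four operators send $\xi$ to
\[
y+3x^2,\qquad 2y+x^2,\qquad x,\qquad 2xy .
\]
Moreover $[X,\xi]=1+xy$ and $[Y,\xi]=y^2$. These six polynomials span all
polynomials of degree at most $2$, which proves \eqref{eq:T}.\qed

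\subsection{Semisimple Lie groups}
We refer to \cite[Chapter~VI]{Knapp} for Cartan decompositions
$\mathfrak k\oplus\mathfrak p$, for the restricted roots of a maximal abelian
subspace $\mathfrak a\subseteq\mathfrak p$, and for the Iwasawa decomposition.

\subsubsection{Proof of \textup{(4)}}
Let $\s$ be the semisimple Lie algebra. Grade it by the height of the
restricted roots, with the centralizer of $\mathfrak a$ in degree $0$. The
positive part is the Lie algebra $\mathfrak n$ of $N$, and $V_1=V$. So we may
take $\tilde\g=\s$ in Proposition~\ref{prop:criterion}. Let
$\mathfrak b:=\bigoplus_{j\le0}V_j\subseteq\q$. Let $S$ be the connected adjoint
group of $\s$, and $B$ its connected subgroup with Lie algebra $\mathfrak b$.
Set
\[
U:=\{\sigma\in S:\mathfrak b+\sigma\mathfrak b=\s\}.
\]
The longest element of the restricted Weyl group exchanges the positive and the
negative roots, and it is induced by an element of $S$
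\cite[Theorem~6.57]{Knapp}. That element belongs to $U$. Since the complement
of $U$ is analytic, $U$ is dense in $S$.

As $\s=\mathfrak n\oplus\mathfrak b$, the set $\Ad(N)B$ contains a neighborhood
of the identity, so it meets $U$. Since $UB=U$, we get $\Ad_g\in U$ for some
$g\in N$. This gives condition (a) of Proposition~\ref{prop:criterion}.\qed

\subsubsection{Proof of \textup{(5)} and \textup{(6)}}
Now $G$ is semisimple, with Killing form $\kappa$.

\begin{lemma}\label{lem:fixed}
Let $\h\subseteq\g$ be a subalgebra on which $\kappa$ is nondegenerate, and let
$V=\h^\perp$. Then $\Abn(e)$ is contained in the analytic set
\[
\Sigma:=\{g\in G:\Ad_g-\Id\text{ is not injective on }\h\}.
\]
\end{lemma}

\begin{proof}
We have $\h\cap V=0$ and, by invariance of $\kappa$, $[\h,V]\subseteq V$. Let
$\gamma=\gamma_u$ be abnormal, and write the covector of Lemma~\ref{lem:abn} as
$\kappa(a,\cdot)$ with $a\ne0$. Then $a(t):=\Ad_{\gamma(t)}^{-1}a$ lies in
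$V^\perp=\h$ for all $t$. By \eqref{eq:Ad}, its derivative is $[a(t),u(t)]$,
which therefore lies in $\h\cap V=0$. So $a\in\h$ and $\Ad_{\gamma(1)}a=a$.
\end{proof}

It remains to find a point outside $\Sigma$. As $\g$ is split,
$\g=\mathfrak a\oplus\bigoplus_{\alpha}\g_\alpha$, where $\alpha$ ranges over
the nonzero roots.

In case (5), $\h=\mathfrak k$. Choose $H\in\mathfrak a$ on which no root
vanishes. Then $\Ad_{\exp H}$ acts on $\g_\alpha$ by $e^{\alpha(H)}\ne1$, so its
fixed space is $\mathfrak a$. Since $\mathfrak a\cap\mathfrak k=0$, we have
$\exp H\notin\Sigma$.

In case (6), $\h=\mathfrak a$. Let $E=\sum_{\alpha>0}E_\alpha$, with
$0\ne E_\alpha\in\g_\alpha$. As $\ad_E$ is nilpotent, the fixed space of
$\Ad_{\exp E}$ is $\ker\ad_E$. For $a\in\mathfrak a$, the bracket
$[a,E]=\sum_{\alpha>0}\alpha(a)E_\alpha$ vanishes only if $a=0$. So
$\exp E\notin\Sigma$. This completes the proof of
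Theorem~\ref{thm:main}.\qed

\section{Two refinements}\label{sec:refine}

\subsection{Codimension bounds in step $2$}
We use three more standard facts on semi-algebraic sets.
\begin{itemize}
\item Such a set is a finite union of Nash (that is, smooth semi-algebraic)
submanifolds \cite[Proposition~2.9.10]{BCR}.
\item A Nash map whose differential has rank at most $m$ everywhere has an image
of dimension at most $m$. This is the semi-algebraic Sard theorem
\cite[Theorem~9.6.2]{BCR}, applied after projecting to $\R^{m+1}$.
\item If the fibers of a semi-algebraic surjection $E\to E'$ all have dimension
at most $d$ (respectively, at least $d$), then $\dim E-\dim E'$ is at most $d$
(respectively, at least $d$). This follows from Hardt's theorem
\cite[Theorem~9.3.2]{BCR}.
\end{itemize}
The isotropy argument below is familiar from microlocal geometry, compare
\cite[Sec.~8.3]{KS}.

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
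Keep the notation of Section~\ref{sec:two}, and let $r:=\dim V_1$. Consider
\[
C:=\{(p,\lambda)\in V_1^{2m}\times(V_2^*\setminus\{0\}):
\lambda\circ\dd\Phi_p=0\}
\]
and the map $F(p,\lambda):=(\Phi(p),\lambda)$, with values in
$V_2\times V_2^*=T^*V_2$. On any submanifold contained in $C$, the pullback by
$F$ of the Liouville form $\langle\lambda,\dd z\rangle$ vanishes. Hence so does
the pullback of the symplectic form, and $F$ has rank at most $m$ there.
Therefore $\dim F(C)\le m$.

Since $\dim W_\lambda\le r-2k$ for $\lambda\neq0$, the semi-algebraic set
\[
E:=\{(x,z,\lambda):(z,\lambda)\in F(C),\ x\in W_\lambda\}
\]
has dimension at most $m+r-2k$. By Proposition~\ref{prop:two}, its projection
to $V_1\times V_2$ contains $\exp^{-1}(\Abn(e))$. Each nonempty fiber of this
projection has dimension at least $1$, because $\lambda$ can be rescaled. So
the image, and with it its Zariski closure, has dimension at most
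$m+r-(2k+1)$.
\end{proof}

\subsection{Semisimple groups that are not split}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
Let $\theta$ be the Cartan involution. Since $-\kappa(\cdot,\theta\,\cdot)$ is
a scalar product and $\theta\h=\h$, the form $\kappa$ is nondegenerate on $\h$.

Suppose first that $[a,V]=0$ for some nonzero $a\in\h$. By \eqref{eq:Ad}, every
horizontal curve stays in $\{g:\Ad_ga=a\}$. This is a proper subvariety of the
required kind, because $\g$ has trivial center.

Suppose now that no such $a$ exists. By Lemma~\ref{lem:fixed}, it suffices to
show that $\Sigma\neq G$. Let $\mathfrak t$ be maximal among the
$\theta$-invariant abelian subalgebras of $\h$. Its centralizer in $\h$ is
spanned by eigenvectors of $\theta$, so by maximality it equals $\mathfrak t$.
Eigenvectors of $\theta$ act on $\g$ by symmetric or skew-symmetric operators.
Hence $\h\otimes\C$ and $V\otimes\C$ are sums of weight spaces of
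$\mathfrak t$. Avoiding finitely many proper subspaces, choose
$\xi_0\in\mathfrak t$ on which no nonzero weight vanishes, and $\xi_1\in V$
with a nonzero component in every weight space of $V\otimes\C$. Set
$\xi:=\xi_0+\xi_1$.

Let $a\in\h$ commute with $\xi$. Since $[a,\xi_0]\in\h$ and $[a,\xi_1]\in V$,
both brackets vanish. The first gives $a\in\mathfrak t$. The second then shows
that every weight of $V\otimes\C$ vanishes on $a$. So $[a,V]=0$, and $a=0$.
Thus $\ad_\xi$ is injective on $\h$, and so is
$t^{-1}(\Ad_{\exp(t\xi)}-\Id)$ for small $t\ne0$. For such $t$ we have
$\exp(t\xi)\notin\Sigma$.
\end{proof}

Taking for $\h$ the subalgebra $\mathfrak k$, or the centralizer of
$\mathfrak a$, gives (5) and (6) for every semisimple group. For compact $G$,
where $\theta=\Id$, we may take the Lie algebra of a maximal torus.

\section{Open problems}\label{sec:open}

In rank $r$, condition \eqref{eq:T} forces $\dim[\g,\g]\le r^2+r$. This fails
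for the free groups of rank $2$ and step at least $5$, of rank $3$ and step at
least $4$, and of rank at least $4$ and step at least $3$. The same limitation
was noted in \cite{LMOPV}, and the present proof does not overcome it.

The map $\Phi$ treats all groups of step $2$ at once, whereas the proofs of (2)
and (3) use freeness. We do not know whether there is an analogue of $\Phi$ that
gives the Algebraic Sard Property for all Carnot groups of rank $3$ and step
$3$, or of rank $2$ and step $4$.

\begin{thebibliography}{LMOPV16}

\bibitem[AGL15]{AGL}
A.~Agrachev, A.~Gentile, and A.~Lerario,
\emph{Geodesics and horizontal-path spaces in Carnot groups},
Geom. Topol. \textbf{19} (2015), 1569--1630.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F.~Roy,
\emph{Real algebraic geometry}, Springer, 1998.

\bibitem[BNV22]{BNV}
F.~Boarotto, L.~Nalon, and D.~Vittone,
\emph{The Sard problem in step 2 and in filiform Carnot groups},
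ESAIM Control Optim. Calc. Var. \textbf{28} (2022), no.~75.

\bibitem[BV20]{BV}
F.~Boarotto and D.~Vittone,
\emph{A dynamical approach to the Sard problem in Carnot groups},
J. Differential Equations \textbf{269} (2020); arXiv:1908.11120.

\bibitem[Gro96]{Gromov}
M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within},
Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem[Kna02]{Knapp}
A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second ed.,
Birkh\"auser, 2002.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LD24]{LeDonne}
E.~Le~Donne, \emph{Metric Lie groups. Carnot--Carath\'eodory spaces from the
homogeneous viewpoint}, arXiv:2410.07291.

\bibitem[LLMV18]{LLMV}
E.~Le~Donne, G.~P.~Leonardi, R.~Monti, and D.~Vittone,
\emph{Extremal polynomials in stratified groups},
Comm. Anal. Geom. \textbf{26} (2018); arXiv:1307.5235.

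\bibitem[LLNPR26]{LLNPR}
E.~Le~Donne, A.~Lerario, L.~Nalon, N.~Paddeu, and L.~Rizzi,
\emph{Sard property for rank 2 polarizations in metabelian Lie groups},
arXiv:2607.12530.

\bibitem[LMOPV16]{LMOPV}
E.~Le~Donne, R.~Montgomery, A.~Ottazzi, P.~Pansu, and D.~Vittone,
\emph{Sard property for the endpoint map on some Carnot groups},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1639--1666;
arXiv:1503.03610.

\bibitem[LRT26]{LRT}
A.~Lerario, L.~Rizzi, and D.~Tiberio,
\emph{A sub-Riemannian endpoint map with no regular values},
arXiv:2609.05991.

\bibitem[Mon94]{Montgomery94}
R.~Montgomery, \emph{Singular extremals on Lie groups},
Math. Control Signals Systems \textbf{7} (1994), 217--234.

\bibitem[Mon02]{Montgomery}
R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and
applications}, Amer. Math. Soc., 2002.

\bibitem[OV19]{OV}
A.~Ottazzi and D.~Vittone,
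\emph{On the codimension of the abnormal set in step two Carnot groups},
ESAIM Control Optim. Calc. Var. \textbf{25} (2019), no.~18.

\bibitem[WZ26]{WZ}
B.~Wang and I.~Zelenko,
\emph{An equiregular counterexample to the Sard conjecture for sub-Riemannian
endpoint maps}, arXiv:2610.24080.

\end{thebibliography}

\end{document}
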